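# The Gain of Non-orthogonal Multiple Access for Offloading in Fading Edge Networks Is Polylogarithmic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper bounds the benefit that any coding scheme can bring to task offloading. The network has $M$ users, $K$ servers, arbitrary mean signal-to-noise ratios up to $\rho$, and fast Rayleigh fading known only to the servers. Orthogonal scheduling with power control is shown to achieve every point of the capacity region to within a factor polylogarithmic in $MK\rho$, with no additive gap. The same factor bounds the latency and energy advantage of non-orthogonal multiple access (NOMA). Conversely, there are networks with $K=2M$ and $\rho=M$ in which NOMA reduces latency by a factor of order $\log M/\log\log M$. The free choice of server is essential: with prescribed servers, the gain can be of order $\sqrt M$.

## I. Introduction

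NOMA lets several users occupy one resource and separates them by successive interference cancellation (SIC). Orthogonal multiple access (OMA) gives each receiver one user at a time. In mobile edge computing (MEC), the choice between them affects how long it takes to upload a task and how much energy the upload consumes.

Ding, Fan and Poor [1] formulated a network with many users and servers, and analyzed the advantage of NOMA when two users share a server or two servers share a user. Later work treats many users in one cell [2], [3] and optimizes particular schemes across cells [4]. The underlying question is how much can be gained over a well-designed orthogonal schedule, in an arbitrary network and by an arbitrary code.

An answer requires a converse for interference networks. The closest results that I know restrict the network, the signal-to-noise ratio (SNR), or both. Treating interference as noise is optimal within an additive gap under weak-interference conditions [5]. Two-user fast fading channels are understood within an additive gap [6]. Chan, Wang and Jafar [7], and then Joudeh and Caire [8], found worst-case multiplicative gains in particular interference regimes as the SNR tends to infinity. In the same limit, Yi *et al.* [9] characterized the topologies for which orthogonal access is optimal. At finite SNR a user's rate may be of order $1/M$, so an error of one bit per receiver can exceed all the rates under comparison.

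The paper makes three contributions.

- For every network with fast Rayleigh fading, the capacity region is approximated by OMA within a polylogarithmic factor (Theorem 1). The converse covers superposition, rate splitting, lattice codes and all other codes.
- The polylogarithmic form is shown to be necessary (Theorem 2). The bound is also shown to fail by a polynomial factor when servers are prescribed (Proposition 1).
- A decoupling theorem is proved for arbitrary codebooks (Theorem 3). A fading receiver learns essentially no more about a user than it would from a separate observation of that user at an effective noise level. The error per symbol is smaller than every inverse power of the network size.

## II. System Model

There are $M$ users and $K$ servers, each with one antenna. In slot $t\in\{1,\dots,n\}$, server $k$ receives

$$Y_k(t)=\sum_{m=1}^M\sqrt{g_{km}}\,H_{km}(t)X_m(t)+Z_k(t).\tag{1}$$

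Power budgets are absorbed into the gains, so that $\sum_t\mathbb E|X_m(t)|^2\le n$. The gains $g_{km}\in[0,\rho]$ are arbitrary, where $\rho\ge1$. Information is measured in nats.

**Assumption 1:** *All $H_{km}(t)$ and $Z_k(t)$ are independent $\mathcal{CN}(0,1)$ variables. Servers know the fading. Users know only the gains $g_{km}$ and receive no feedback.*

**Assumption 2:** *A user may divide its data among the servers in any way. As in [1], only the upload is charged.*

Thus user $m$ encodes independent uniform messages $W_{1m},\dots,W_{Km}$ of total rate $R_m$. Each server decodes its messages from its own observation. Let $\mathcal C$ be the closure of the set of vectors $(R_m)$ achievable with vanishing error probability.

An *OMA mode* consists of a matching between users and servers and of powers $p_m$, with unmatched users silent. A matched pair $(m,k)$ obtains the rate

$$J\!\left(\frac{g_{km}p_m}{1+\sum_{m'\ne m}g_{km'}p_{m'}}\right),\qquad J(x)=\mathbb E\ln(1+x|H|^2).\tag{2}$$

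Let $\mathcal R$ be the closed, convex, downward-closed region obtained by time sharing among modes, with average power at most one per user. By Jensen's inequality, single-user Gaussian codes achieve (2), so $\mathcal R\subseteq\mathcal C$.

Two performance measures are considered.

- *Latency.* For large tasks of sizes $N=(N_m)$, put
$$T^*=\inf\{T:N/T\in\mathcal C\},\qquad T^{\rm OMA}=\inf\{T:N/T\in\mathcal R\}.$$
- *Energy.* A user's energy is the latency multiplied by its average power.

Throughout, $C$ and $c$ denote positive absolute constants whose values may change.

## III. Impact of NOMA on Offloading in General Networks

### A. Impact on Latency

**Theorem 1.** *Let $\Gamma=C\ln^{55}(2MK\rho)$. Every network (1) satisfies $\mathcal R\subseteq\mathcal C\subseteq\Gamma\mathcal R$. Hence, for all task sizes,*

$$T^*\le T^{\rm OMA}\le\Gamma\,T^*.$$

*Proof:* See Appendix F, which uses the results of Section IV. ∎

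**Theorem 2.** *For infinitely many $M$, there is a network with $K=2M$ and $\rho=M$ in which equal tasks give*

$$T^{\rm OMA}\ge c\,\frac{\ln M}{\ln\ln M}\,T^*.$$

*The gain is obtained by repetition and SIC.*

*Proof:* See Appendix G. ∎

*Remark 1:* When $K$ and $\rho$ are allowed to grow polynomially in $M$, the largest possible gain is therefore $(\ln M)^{\Theta(1)}$. This is a scaling law. The exponent 55 is not optimized and gives no useful number for small networks. The schedule is shown to exist, but no efficient algorithm for finding it is claimed.

*Remark 2:* Assumption 1 differs from the quasi-static model of [1]. Some restriction on the users' channel knowledge is needed. If $K=M$ and all gains equal one, the sum rate in $\mathcal R$ is at most $\ln(1+M)$, by Appendix G. Users who know the fading can obtain a sum rate linear in $M$ [10].

### B. Impact on Energy Consumption

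**Corollary 1.** *Suppose that some code achieves latency $T$ with energies $E_m$. Then OMA achieves latency at most $\Gamma T$ with energies at most $\Gamma E_m$, where $\rho\ge1$ bounds the mean SNRs at the powers $E_m/T$.*

*Proof:* Apply Theorem 1 with the power budgets $E_m/T$. ∎

### C. Impact of Server Selection

**Proposition 1.** *Suppose that each user must send all its data to a prescribed server. For every square $M$, there is a network with $K=\rho=M$ in which equal tasks give $T^{\rm OMA}\ge c\sqrt M\,T^*$.*

*Proof:* See Appendix G. ∎

*Remark 3:* In this example a server decodes many users only to cancel them. Under Assumption 2 it could execute their tasks instead. The proof of Theorem 1 exploits this freedom.

## IV. From an Arbitrary Code to an Orthogonal Schedule

Let $\ell_0$ be a sufficiently large absolute integer, and set

$$\ell=\ell_0+\lceil\ln(MK\rho)\rceil,\quad D=\ell^2,\quad s=D^{18},\quad S=4D^{21},\quad L=D^3S.$$

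A quantity is *moderate* if it is at most $e^{C\ell}$. The symbol $\delta$ stands for any quantity of magnitude at most $Ce^{-cD}$, uniformly in the code and in $n$. A moderate multiple of $\delta$ is again $\delta$. The binary entropy satisfies $h(p)\le 2Dp+\delta$. Entropy is written $\mathbb H$.

In this section the inputs $X_1,\dots,X_M$ are independent, with entries in the disc $\mathbb D=\{|x|\le e^{5\ell}\}$. Appendix F removes this amplitude restriction.

### A. Single-User Observations

A *probe of level $\beta$* of a symbol $x$ has two parts:

- the observation $\sqrt\beta x+Z$;
- the pairs $(a,\sqrt a\,x+Z_a)$, where $a$ runs through a Poisson process of intensity $\beta a^{-2}da$ on $[e^{-D},e^D]$.

All noises are independent $\mathcal{CN}(0,1)$. The *count around $x_0$* is the number of pairs with $|\sqrt a(x-x_0)+Z_a|^2>4D$. It can be computed from the probe.

For a nonnegative array $\gamma=(\gamma_{mt})$, let $U_m(\gamma)$ consist of independent probes of the symbols $X_m(t)$ at levels $\gamma_{mt}$. Let $U(\gamma)=(U_m(\gamma))_m$, and define

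$$F(\gamma)=\sum_mI(X_m;U_m(\gamma)),\qquad F(\alpha\mid\gamma)=F(\gamma+\alpha)-F(\gamma).$$

For a set $A$ of slots, $\gamma_A$ equals $\gamma$ on $A$ and zero elsewhere.

**Lemma 1.** *The following hold for moderate levels and $x,x_0\in\mathbb D$.*

*(a) Independent probes of levels $\beta$ and $\beta'$ are together equivalent to one of level $\beta+\beta'$. The function $F(\alpha\mid\gamma)$ is nondecreasing and subadditive in $\alpha$, and nonincreasing in $\gamma$. Also, $F(\theta\alpha\mid\gamma)$ is concave in $\theta\ge0$.*

*(b) For any law of $x$, the information in a probe is at most each of*
$$D,\qquad 3D\beta\,\mathbb E|x-x_0|^2,\qquad CD\,\mathbb E\min\{1,\beta|x-x_0|^2\}+\delta.$$

*(c) Given $x$, the count around $x_0$ is Poisson with mean $\kappa\beta|x-x_0|^2+\delta$, where $\kappa\in[1/(8D),2/D]$ depends only on $D$.*

*Proof:* See Appendix A. ∎

### B. Decoupling at One Server

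First consider one channel use,

$$Y=\sum_mH_mV_m+\sigma Z,\tag{3}$$

where $V\in\mathbb C^M\cong\mathbb R^{2M}$, $\sigma\le1$, and both $|V|$ and $1/\sigma$ are moderate. It will be compared with two other observations.

A *sketch* of $V$ is a conditionally independent pair $(u,\Pi)$. Here $u\sim\mathcal{CN}(V,I/s)$, and $\Pi$ is Poisson with mean $\lambda r(V)$. The constant is $\lambda=\kappa s$, and $r$ is a positive function with $r(V)=|V|^2+\delta$.

A *hash* $\Theta$ of $V$ consists of $D^{10}$ conditionally independent triples $(\omega,\vartheta,\epsilon)$. The vector $\omega\in\mathbb R^{2M}$ is standard Gaussian and $\vartheta$ is a uniform phase. The sign $\epsilon$ has conditional mean $\cos(\omega\cdot V+\vartheta)$.

Let $Q$ be the law obtained when the signs are independent and fair. For side information $\mathcal G$, define the *deficit*
$$\operatorname{Def}(\Theta\mid\mathcal G)=\mathbb E\,{\rm KL}(P_{\Theta|\mathcal G}\|Q).$$
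It obeys the chain rules

$$\begin{aligned}\operatorname{Def}(\Theta\mid\mathcal G,\mathcal G')&=\operatorname{Def}(\Theta\mid\mathcal G)+I(\Theta;\mathcal G'\mid\mathcal G),\\ \operatorname{Def}(\Theta,\Theta'\mid\mathcal G)&=\operatorname{Def}(\Theta\mid\mathcal G)+\operatorname{Def}(\Theta'\mid\mathcal G,\Theta).\end{aligned}\tag{4}$$

Call a law of $V$ *spread* if every ball of radius $1/2$ has mass at most $2e^{-D^9}$. Write $\Delta(p,q)=\int(p-q)^2/(p+q)$.

**Lemma 2.** *Let $\mu_0,\mu_1$ be laws on $\{|V|\le D^2\}$. Suppose that both are spread, or that $\sigma=1$. Under $\mu_j$, let $p_j$ be the law of $(H,Y)$ and $p_j'$ the law of a sketch. Then*
$$\Delta(p_0,p_1)\le C\Delta(p_0',p_1')+\delta.$$

*Proof:* See Appendix B. ∎

A law that is not spread makes the hash predictable. This leads to an inequality for all laws.

**Lemma 3.** *Let $(\tau,V)$ have any joint law, and put $\eta=\mathbb P(|V|>D^2)$. Let $U$ consist of $D^3$ sketches, and let $\Theta$ be a hash, omitted if $\sigma=1$. If all observations are generated independently from $V$, then*
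$$I(\tau;H,Y)\le I(\tau;U)+\operatorname{Def}(\Theta\mid\tau,U)+CD^2\eta+\delta.$$

*Proof:* See Appendix C. ∎

Lemma 3 can be applied slot by slot. For suitable effective noise levels, the deficits have a negligible sum.

**Theorem 3.** *For each server $k$, there are integers $i_k(t)\ge0$, with $2^{i_k(t)}$ moderate, such that $\beta^k_{mt}=Sg_{km}2^{-i_k(t)}$ has the following properties. For every set $A$ of slots,*

$$F(\beta^k_A\mid\beta^k_{A^c})\le2DL|A|,\qquad F(\beta^k_A\mid\beta^k)\le2L|A|.\tag{5}$$

*For every user $m$ and every message $W$ of that user,*

$$I(W;H_k,Y_k)\le I(W;U_m(\beta^k))+n\delta.\tag{6}$$

*Proof:* See Appendix D. ∎

*Remark 4:* Several ingredients have precedents. Decoupling is familiar for large systems with independent symbols [11], and linear schemes in generic fading were analyzed through matroids in [12]. Slot-by-slot replacement is the usual proof that the less noisy order tensorizes [13]. Appendix B uses the near-Gaussianity of random projections [14]. The bound on the deficits is a collision argument in the spirit of the leftover hash lemma [15] and aligned image sets [16].

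### C. Scheduling across Servers

**Lemma 4.** *Suppose that the inputs obey the power constraints, and let $\beta^*=\max_k\beta^k$ entrywise. Some OMA schedule, using only users with nonzero inputs, obeys the power constraints and has sum rate at least*
$$cD^{-27}\big(F(\beta^*)/n-\delta\big).$$

*Proof:* See Appendix E. ∎

## V. Conclusions

With fast Rayleigh fading and a free choice of server, no code improves on orthogonal offloading by more than a polylogarithmic factor. Some networks exhibit an almost logarithmic gain. The best exponent remains open, as does the question of whether the dependence on $K$ and $\rho$ can be removed.

## Appendix A: Proof for Lemma 1

(a) Poisson processes superpose, and Gaussian observations combine into a sufficient statistic whose SNR is the sum. Thus $F(\alpha\mid\gamma)$ is the information in fresh probes, given $U(\gamma)$. Conditional independence given the inputs yields the monotonicity statements and subadditivity. Concavity follows because the increments along a ray are nonnegative and nonincreasing.

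(b) Given the Poisson points, a probe is a Gaussian observation of SNR $\beta+\sum a$. This SNR has mean $(1+2D)\beta$, which gives the first two bounds. For the third, condition on whether $\beta|x-x_0|^2>1$. Use the first bound on that event, the second on its complement, and $h(p)\le2Dp+\delta$.

(c) Put $P(y)=\mathbb P(|\sqrt y+Z|^2>4D)$ and $\kappa=\int_1^\infty P(y)y^{-2}dy$. We have $P(y)\le e^{-D}$ for $y\le D$ and $P(y)\ge1/2$ for $y\ge4D$, which gives the range of $\kappa$. With $y=|x-x_0|^2$, the mean count is
$$\beta\int_{e^{-D}}^{e^D}P(ay)a^{-2}da.$$
The same expression over $[1/y,\infty)$ equals $\kappa\beta y$. The two differ by at most $\beta e^DP(1)+\beta e^{-D}=\delta$. ∎

## Appendix B: Proof for Lemma 2

Multiply $H$ and $Y$ by $\sqrt2$, so that $H\in\mathbb R^{2M}$ and $Z\in\mathbb R^2$ are standard Gaussian. Write $\langle H,v\rangle=\sum_mH_mv_m\in\mathbb R^2$.

Let $f_d$ denote the degree-$d$ Hermite component of a function $f$ of a standard Gaussian vector. Four standard facts are used [17].

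- **(G1)** If $H'$ is a $\theta$-correlated copy of $H$, then $\mathbb Ef(H)f(H')=\sum_d\theta^d\|f_d\|_2^2$.
- **(G2)** If two jointly Gaussian standard vectors $G,G'$ have cross-covariance of norm $\varrho$, then $|\mathbb Ef_d(G)f'_d(G')|\le\varrho^d\|f_d\|_2\|f'_d\|_2$.
- **(G3)** For $q\ge2$, $\|f_d\|_q\le(q-1)^{d/2}\|f_d\|_2$.
- **(G4)** The Bargmann transform $\mathcal Bf(\zeta)=\mathbb E[f(H)e^{H\cdot\zeta-\zeta\cdot\zeta/2}]$ equals $\sum_da_d\cdot\zeta^{\otimes d}$, with symmetric tensors satisfying $d!\|a_d\|^2=\|f_d\|_2^2$. In particular, $|\mathcal Bf(\zeta)|\le\|f\|_2e^{|\zeta|^2/2}$.

Dot products are bilinear, also for complex vectors. Put $\mu=(\mu_0+\mu_1)/2$ and
$$\varphi(H,y)=\frac{p_1-p_0}{p_1+p_0}\,\mathbf 1\{|y|\le D^3\}.$$
Then $|\varphi|\le1$, and Gaussian tails give

$$\Delta_0:=\mathbb E_1\varphi-\mathbb E_0\varphi=2\mathbb E_\mu\varphi^2=\Delta(p_0,p_1)-\delta.\tag{7}$$

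The aim is to imitate $\varphi$ by a function of the sketch.

### 1) Small shifts of the output

The first claim is that

$$\mathbb E_\mu\varphi^2(H,Y+y')\le8\,\mathbb E_\mu\varphi^2(H,Y)+\delta\qquad(|y'|\le1/D).\tag{8}$$

For $\sigma=1$, condition on $(H,V)$ and compare the two Gaussian densities on $|Z|^2\le D$.

Otherwise $\mu$ is spread, and we split it into pieces. Put $\varepsilon=D^{-3}$. Suppose that the unassigned part $\mu'$ has mass above $e^{-D}$. Among all balls of radius $R\ge1/4$, choose one for which $\mu'(\text{ball})R^{-D^8}$ is at least half the supremum. Let $v_0$ be its center.

Compare this ball with $\{|v|\le D^2\}$. The comparison gives $R\le2D^2$, and shows that its mass is at least
$$\tfrac12e^{-D}(4D^2)^{-D^8}>2e^{-D^9}.$$
Hence $R>1/2$. By the choice of the ball, every ball of radius $R\sqrt{1-\varepsilon^2}$ has at most a fraction $2e^{-D^2/2}$ of its mass. This applies to the concentric inner ball. It also applies to each cap $\{e\cdot(v-v_0)\ge\varepsilon R\}$ with $|e|=1$, since that cap lies in such a ball centered at $v_0+\varepsilon Re$.

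Take as the next piece the restriction of $\mu'$ to the shell
$$R\sqrt{1-\varepsilon^2}<|v-v_0|\le R.$$
After finitely many steps the unassigned mass is at most $e^{-D}$. It therefore suffices to prove (8) for one normalized piece.

For independent $V,V'$ from the piece, let $\varrho$ be the modulus of the Hermitian inner product of the unit vectors along $V-v_0$ and $V'-v_0$. Using four caps gives $\mathbb P(\varrho>2\varepsilon)\le9e^{-D^2/2}$. Thus
$$\mathbb E\varrho^d\le(3\varepsilon)^d\qquad(1\le d\le D).$$

Let $G_a$ be the density of $\mathcal N(0,aI_2)$. Put $a_0=R^2+\sigma^2$ and fix $|y|^2\le4Da_0$. Given $H$, the density of $Y-\langle H,v_0\rangle$ at $y$ is $f=\mathbb E_Vf^V$, where
$$f^V(H)=G_{\sigma^2}(y-\langle H,V-v_0\rangle).$$
Let $a=|V-v_0|^2+\sigma^2=a_0(1+O(\varepsilon^2))$. Then $f^V_0=G_a(y)=(1+o(1))G_{a_0}(y)$ as $D\to\infty$. By (G1), with $\theta=|V-v_0|^2/(aD)\le1/D$,
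$$\sum_dD^{-d}\|f^V_d\|_2^2=\frac{G_a(y)^2}{1-\theta^2}\exp\frac{\theta|y|^2}{a(1+\theta)}\le CG_{a_0}(y)^2.$$
Now (G2) and (G3) give
$$\|f_d\|_D\le C(3/D)^{d/2}G_{a_0}(y)\quad(1\le d\le D),\qquad\Big\|\sum_{d>D}f_d\Big\|_2^2\le(3\varepsilon)^D\sigma^{-4}.$$

Since $G_{a_0}(y)\ge cD^{-4}e^{-2D}$, Markov's inequality shows that $f/G_{a_0}(y)\in[1/2,2]$ outside an event of probability $\delta$. Moreover, $G_{a_0}(y)\le2G_{a_0}(y+y')$ for $|y|^2\le Da_0$. So the conditional density at such a $y$ is at most eight times that at $y+y'$, except with probability $\delta$.

The exceptions contribute $\delta$ to (8), because both the density and the area of the disc are moderate. The exterior of the disc has probability at most $e^{-D/2}$. This proves (8).

### 2) Removal of high frequencies

Put $\Xi=D^3$ and $\varphi_\sigma(H,y)=\mathbb E_Z\varphi(H,y+\sigma Z)$. A hat denotes the Fourier transform in $y$. Fix a cutoff $0\le\chi\le1$ on $\mathbb R^2$ that equals one on the unit disc, vanishes outside radius two, and is Gevrey of order two. The last condition means that its derivatives of order $j$ are bounded by $C^{j+1}(j!)^2$.

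Define the real-linear map $R_\xi$ by $\xi\cdot\langle H,v\rangle=H\cdot R_\xi v$. It is linear in $\xi$, and $R_\xi^{\mathsf T}R_\xi=|\xi|^2I$. Set
$$\Phi(v,r)=\frac1{4\pi^2}\int\chi(\xi/\Xi)\,e^{-r|\xi|^2/2}\,\mathcal B[\hat\varphi_\sigma(\cdot,\xi)](\mathrm iR_\xi v)\,d\xi.$$

Without the cutoff, $\Phi(v,|v|^2)$ would equal $\mathbb E[\varphi\mid V=v]$. By the Cauchy–Schwarz inequality and Plancherel's theorem, the cutoff changes the mean under $\mu_j$ by at most
$$CD^3\left(\int_{|\xi|\ge\Xi}e^{-\sigma^2|\xi|^2}\,\mathbb E e^{-|\xi|^2|V-V'|^2/2}\,d\xi\right)^{1/2},$$
where $V,V'$ are independent with law $\mu_j$. This is $\delta$ if $\sigma=1$. It is also $\delta$ if $\mu_j$ is spread, since the expectation is then at most $2e^{-D^9}+e^{-\Xi^2/8}$. Replacing $|v|^2$ by $r(v)$ costs another $\delta$. Hence

$$\mathbb E_j\Phi(V,r(V))=\mathbb E_j\varphi+\delta.\tag{9}$$

### 3) An unbiased estimator

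For a sketch with parameters $(v,r)$, the statistic $e^{a\cdot u-a\cdot a/(4s)}(1+b/\lambda)^\Pi$ has mean $e^{a\cdot v+br}$. Expanding its first and second moments in $a$ and $b$ shows that every polynomial $P(v,r)$ has an unbiased estimator $\tilde P(u,\Pi)$ with

$$\mathbb E|\tilde P|^2=\mathbb E|P(v+w,r+z)|^2.\tag{10}$$

Here $w\sim\mathcal{CN}(0,I_{2M}/(2s))$ and $z\sim\mathcal{CN}(0,r/\lambda)$ are independent.

By (G4), $\Phi$ is entire and $|\Phi(v,r)|\le CD^{12}e^{2\Xi^2(|v|^2+|r|)}$. By Cauchy's estimate, its homogeneous Taylor term of degree $j$ is at most $C2^{-j}D^{12}e^{8\Xi^2(|v|^2+|r|)}$. Since $s\gg\Xi^2$, the Taylor series converges in every norm (10). The laws of the sketch are mutually absolutely continuous, so the estimators converge to a single function $\psi$. This function is unbiased for $\Phi$ and satisfies (10).

### 4) The second moment

Fix $|v|\le D^2$ and $r=r(v)$. Put $\phi(H,y)=\varphi_\sigma(H,\langle H,v\rangle+y)$. Direct substitution gives
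$$\Phi(v+w,r+z)=\frac1{4\pi^2}\int\chi(\xi/\Xi)\,[\mathcal A(\xi)\hat\phi(\cdot,\xi)](w,z)\,d\xi,$$
where
$$[\mathcal A(\xi)f](w,z)=e^{(\xi\cdot\xi)(v\cdot w-z/2+(|v|^2-r)/2)}\,\mathcal Bf(\mathrm iR_\xi w).$$

Regard $\mathcal A(\xi)$ as an operator from $L^2(H)$ to $L^2(w,z)$, for complex $\xi$ with $|\xi|\le4\Xi$. The exponential factor has $L^4$ norm at most two, because $\Xi^4(|v|^2/s+r/\lambda)\le C/D$. By (G3) and (G4), the other factor has $L^4$ norm at most
$$\sum_d(C\Xi^2/s)^{d/2}\|f_d\|_2\le2\|f\|_2.$$
Thus $\mathcal A$ is holomorphic, with norm at most four.

Cauchy's estimates now bound the derivatives of order $j$ of $\chi(\xi)\mathcal A(\Xi\xi)$ by $C^{j+1}(j!)^2$. Integrating by parts about $c\sqrt{\Xi|y|}$ times gives
$$\Phi(v+\cdot,r+\cdot)=\int\mathcal K(y)\phi(\cdot,y)\,dy,\qquad\|\mathcal K(y)\|\le C\Xi^2e^{-c\sqrt{\Xi|y|}},$$
where $\mathcal K$ is the Fourier transform of $\chi(\xi/\Xi)\mathcal A(\xi)/(4\pi^2)$. By (10) and the Cauchy–Schwarz inequality,
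$$\mathbb E_\mu|\psi|^2\le C\int\Xi^2e^{-c\sqrt{\Xi|y|}}\,\mathbb E_\mu\varphi^2(H,Y+y)\,dy\le C\Delta_0+\delta.$$
The last step uses (8) for $|y|\le1/D$. The rest of the integral is $\delta$.

Finally, $|\mathbb E_1\psi-\mathbb E_0\psi|^2\le2\Delta(p_0',p_1')\,\mathbb E_\mu|\psi|^2$. Together with (9), this gives
$$(\Delta_0-\delta)_+^2\le\Delta(p_0',p_1')(C\Delta_0+\delta).$$
The lemma follows from (7). ∎

## Appendix C: Proof for Lemma 3

### 1) One sketch

Call $V$ *exposed* if the unit ball around it has conditional mass above $e^{-D^9}$, given $\tau$. Let $p$ be the probability of exposure. If $\sigma=1$, declare no point exposed. For one sketch $U_1$, we show that

$$I(\tau;H,Y)\le CD\,I(\tau;U_1)+CD^2(p+\eta)+\delta.\tag{11}$$

Let $\mathcal E_0$ be the event that $V$ is exposed or $|V|>D^2$. Put $\mathcal E=\mathcal E_0\cup\{\mathbb P(\mathcal E_0\mid\tau)>1/2\}$, so that $\mathbb P(\mathcal E)\le2(p+\eta)$. Conditionally on $\mathcal E^c$, Lemma 2 applies to the law of $V$ given $\tau$ and to its average over $\tau$.

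Let $p_\tau$ and $\bar p$ be the corresponding laws of $(H,Y)$. For $x\ge0$,
$$x\ln x-x+1\le CD\frac{(x-1)^2}{x+1}+e^{-D/2}x^2.$$
Apply this to $x=p_\tau/\bar p$. The last term contributes $\delta$, because
$$\mathbb E_\tau\int p_\tau^2/\bar p\le\mathbb E_H\int\sup_{|v|\le D^2}p(y\mid H,v)\,dy$$
is moderate. Lemma 2 and the inequality $\Delta\le2\,{\rm KL}$ give
$$I(\tau;H,Y\mid\mathcal E^c)\le CD\,I(\tau;U_1\mid\mathcal E^c)+\delta.$$

Conditioning on the indicator of $\mathcal E$ changes either mutual information by at most $h(\mathbb P(\mathcal E))$. Also, channel (3) carries at most $D$ nats under any input law considered here. This proves (11).

### 2) Exposure creates a deficit

A maximal set of exposed points with pairwise distances above two has at most $e^{D^9}$ elements. If $V$ is exposed, let $\iota$ label one such point $v_0$ within distance two of $V$. Otherwise put $\iota=0$. Then $\mathbb H(\iota\mid\tau)\le h(p)+pD^9$.

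Given $\tau$ and a nonzero label, the statistic $\epsilon\cos(\omega\cdot v_0+\vartheta)$ has mean at least $e^{-2}/2$. Its mean under $Q$ is zero. By Pinsker's inequality each triple has deficit at least $c$. Divergence from a product law is superadditive, so (4) gives

$$\operatorname{Def}(\Theta\mid\tau)\ge cD^{10}p-pD^9-h(p)\ge cD^{10}p-\delta.\tag{12}$$

### 3) Iteration

Put $x_j=I(\tau;H,Y)-I(\tau;U_1,\dots,U_j)$, which is at most $I(\tau;H,Y\mid U_1,\dots,U_j)$. Apply (11) and (12) conditionally on the first $j$ sketches. Deficits increase under conditioning, so
$$x_j\le CD(x_j-x_{j+1})+b,\qquad b=\operatorname{Def}(\Theta\mid\tau,U)+CD^2\eta+\delta.$$
Thus $x_{j+1}-b\le(1-1/(CD))(x_j-b)$. Since $x_0\le D$, we obtain $x_{D^3}\le b+\delta$. ∎

## Appendix D: Proof for Theorem 3

The following *ordering fact* is used here and in Appendix E. Let $f$ be a function on the subsets of a finite set $B$, with $f(\emptyset)=0$. An ordering of $B$ assigns to each $t$ the increment $x_t$ of $f$ when $t$ is added.

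- If $f(A)\ge b|A|$ for all $A$, then some random ordering has $\mathbb Ex_t\ge b$ for all $t$.
- If $f(B)-f(B\setminus A)\le b|A|$ for all $A$, then some random ordering has $\mathbb Ex_t\le b$ for all $t$.

To see this, take weights $y_t\ge0$ and order by decreasing weight in the first case and by increasing weight in the second. Summation by parts compares $\sum y_tx_t$ with $b\sum y_t$. The minimax theorem then gives the random ordering.

### 1) Choice of the levels

Drop the index $k$. Choose integers $i(t)\ge0$ minimizing
$$L\sum_ti(t)+F(\beta),\qquad\beta_{mt}=Sg_m2^{-i(t)}.$$
Put $B=\{t:i(t)\ge1\}$. Comparison with $i\pm\mathbf 1_A$ gives

$$F(\beta_A/2\mid\beta-\beta_A/2)\le L|A|\quad\text{for all }A,\tag{13}$$

$$F(\beta_A\mid\beta)\ge L|A|\quad\text{for }A\subseteq B.\tag{14}$$

By (14) and Lemma 1(b), $L\le3DSM\rho e^{10\ell}2^{-i(t)}$ on $B$. Hence $2^{i(t)}$ is moderate and $i(t)<D$.

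The second inequality in (5) follows from (13) and Lemma 1(a). For the first, raise $i(t)$ to $D$ on $A$. This costs at most $LD|A|$ and reduces $F$ to at most $F(\beta_{A^c})+\delta|A|$.

### 2) Order of the slots

For nonempty $A$, put $\hat x_{mt}=\mathbb E[X_m(t)\mid U_m(\beta-\beta_A/4)]$. The I-MMSE formula [18] states that the derivative of the information in a complex Gaussian observation, with respect to its SNR, is the minimum mean-square error. Apply it to Gaussian observations of levels $\beta_A/4$, given $U(\beta-\beta_A/2)$. Additional observations only reduce the error, so (13) implies
$$\frac14\sum_{t\in A}\sum_m\beta_{mt}\,\mathbb E|X_m(t)-\hat x_{mt}|^2\le L|A|.$$
Choose $t\in A$ whose inner sum is at most $4L$.

The variables $\beta_{mt}|X_m(t)-\hat x_{mt}|^2$ are independent over $m$. Each exceeds $D$ with probability $\delta$, because
$$\sqrt{3\beta_{mt}/4}\,(X_m(t)-\hat x_{mt})=\mathbb E[Z\mid U_m]-Z$$
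for the noise $Z$ in the first part of the probe. By a Chernoff bound, their sum is at most $8L$ except with probability $\delta$. Hence the vector

$$V_m=\sqrt{\beta_{mt}/S}\,(X_m(t)-\hat x_{mt})\tag{15}$$

satisfies $\mathbb P(|V|>D^2)\le\delta$. Start with all slots and repeatedly remove such a $t$. Renumber the slots in this order.

### 3) Replacement of the outputs

Let $\mathcal O_t$ consist of probes at levels $\beta$ in slots up to $t$, probes at levels $3\beta/4$ in later slots, and the true pairs $(H,Y)$ in later slots. For $t\in B$, let $\Theta_t$ be a hash of
$$V(t)=\big(\sqrt{\beta_{mt}/S}\,X_m(t)\big)_m.$$
For $t\notin B$, let $\Theta_t$ be empty. Define
$$\Psi_t=I(W;\mathcal O_t)+\operatorname{Def}(\Theta_1,\dots,\Theta_t\mid W,\mathcal O_t).$$

Let $\mathcal G$ be the part common to $\mathcal O_{t-1}$ and $\mathcal O_t$. Let $U'$ be the added probes in slot $t$, and put $\tau=(W,\Theta_1,\dots,\Theta_{t-1})$. By (4),
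$$\Psi_t-\Psi_{t-1}=I(\tau;U'\mid\mathcal G)+\operatorname{Def}(\Theta_t\mid\tau,U',\mathcal G)-I(\tau;H(t),Y(t)\mid\mathcal G).$$

Given $\mathcal G$, the centers in (15) are known. The output is therefore equivalent to (3) with $\sigma^2=2^{-i(t)}$, and centering only shifts the uniform phases of the hash. The probes $U'$ split into $S/(4s)=D^3$ independent groups. Each group yields a sketch by Lemma 1(c), on summing the counts around the centers. If necessary, add an independent Poisson variable of negligible mean to make $r$ positive.

Lemma 3 now gives $\Psi_{t-1}\le\Psi_t+\delta$. If $W$ belongs to user $m_0$, it follows that
$$I(W;H,Y)\le I(W;U_{m_0}(\beta))+\operatorname{Def}(\Theta\mid W,U(\beta))+n\delta,$$
where $\Theta$ collects all the hashes. It remains to bound this deficit by $n\delta$.

### 4) Uniformity of the hashes

Now put $\mathcal G=(W,U(\beta))$. Given $\mathcal G$, the users remain independent. Let $X'$ be a conditionally independent copy of $X$, and put
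$$A=\{t\in B:|V(t)-V'(t)|^2\le D\}.$$
The conditional density of $\Theta$ relative to $Q$ is $\mathbb E_{X'}\prod(1+\epsilon\cos(\omega\cdot V'(t)+\vartheta))$. Jensen's inequality over the hashes gives
$$\begin{aligned}\operatorname{Def}(\Theta\mid\mathcal G)&\le\mathbb E\ln\mathbb E_{X'}\prod_{t\in B}\Big(1+\tfrac12e^{-|V(t)-V'(t)|^2/2}\Big)^{D^{10}}\\&\le\mathbb E\ln\mathbb E_{X'}e^{D^{10}|A|}+n\delta.\end{aligned}$$

Tilt the law of $X'$ given $(X,\mathcal G)$ by $e^{D^{10}|A|}$. The mean divergence of the tilted law from the original is at least $I(X;X'\mid\mathcal G)$. Under the tilted coupling, therefore,

$$\operatorname{Def}(\Theta\mid\mathcal G)\le D^{10}\mathbb E|A|-I(X;X'\mid\mathcal G)+n\delta.\tag{16}$$

Take fresh probes of $X$ at levels $\beta_B$. Reveal each user's probes in an independent random order, drawn according to (14) and the ordering fact. The *past* of a probe consists of $U_m(\beta)$, that user's order, and that user's earlier fresh probes. The conditional informations $q_{mt}$ of the probes given their pasts satisfy $\sum_mq_{mt}\ge L$.

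Let $b_{mt}(x)$ indicate a nonzero count around $x$, and set
$$\pi_{mt}=\min_{x\in\mathbb D}\mathbb P(b_{mt}(x)=1\mid\text{past}).$$
Lemma 1(b) and (c) give $\mathbb E\pi_{mt}\ge cD^{-2}q_{mt}-\delta$. Thus $\sum_{m\ne m_0}\pi_{mt}$ is a sum of independent $[0,1]$ variables with mean at least $cL/D^2-2\ge80S$. It is at least $40S$ except with probability $\delta$.

Let $O$ collect the orders and fresh probes of the users other than $m_0$. We have $\mathbb E[e^{-b_{mt}(x)}\mid\text{past}]\le e^{-\pi_{mt}/2}$. Multiplying along each order, and then over users, shows that for every fixed $x'$ and $A$,
$$\mathbb E\Big[\exp\sum_{t\in A}\sum_{m\ne m_0}\big(\pi_{mt}/2-b_{mt}(x'_m(t))\big)\,\Big|\,\mathcal G\Big]\le1.$$

Given $(X,X')$, the mean of $\sum_mb_{mt}(X'_m(t))$ is at most $\kappa SD+\delta\le3S$ for $t\in A$. The variational inequality ${\rm KL}(P\|P')\ge\mathbb E_Pf-\ln\mathbb E_{P'}e^f$ therefore gives
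$$I(O;X',A\mid\mathcal G)\ge17S\,\mathbb E|A|-n\delta.$$
Also, $\mathbb H(A)\le\sum_th(\mathbb P(t\in A))\le2D\,\mathbb E|A|+n\delta$. By data processing,
$$I(X;X'\mid\mathcal G)\ge I(O;X',A\mid\mathcal G)-\mathbb H(A)\ge(17S-2D)\mathbb E|A|-n\delta.$$
Since $17S-2D>D^{10}$, the right side of (16) is at most $n\delta$. ∎

## Appendix E: Proof for Lemma 4

### 1) Selection of servers

Start with all entries of $\gamma$ equal to $e^{-D}$, so that $F(\gamma)\le n\delta$. Define the *value* of server $k$ as $F((\beta^k-\gamma)_+\mid\gamma)$. Values do not increase as $\gamma$ grows, and by (5) they are at most $2DLn$.

Run $2D$ stages with thresholds $b=DLn,\ DLn/2,\ DLn/4,\dots$. Within a stage, as long as some server has value at least $b$, select it and replace $\gamma$ by $\max\{\gamma,\beta^k\}$. At the end all values are $n\delta$. Subadditivity then gives $F(\gamma)\ge F(\beta^*)-n\delta$. Hence some stage increases $F$ by
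$$G\ge\frac{F(\beta^*)-n\delta}{2D}.$$

Fix this stage. Let $k_1,k_2,\dots$ be its servers, which are distinct. Let $\gamma^0,\gamma^1,\dots$ be the successive arrays, and put $\alpha^j=\gamma^j-\gamma^{j-1}$. Every value at $\gamma^0$ is at most $2b$. Since all entries lie in $[e^{-D},e^D]$,

$$\sum_j\alpha^j_{mt}/\gamma^j_{mt}\le2D.\tag{17}$$

By (5), $F(\alpha^j_A\mid\gamma^{j-1}+\alpha^j_{A^c})\le2DL|A|$. Add $\alpha^j$ slot by slot, in the random order supplied by the ordering fact. Let $q^j_{mt}$ be the expected increase in the information about user $m$ at slot $t$. Then

$$\sum_mq^j_{mt}\le2DL,\qquad\sum_{m,t}q^j_{mt}\ge b,\qquad\sum_{j,m,t}q^j_{mt}=G.\tag{18}$$

For any numbers $\theta^j_{mt}\in[0,1]$, with products taken entrywise,

$$\sum_{j,m,t}\theta^j_{mt}q^j_{mt}\le F\Big(\sum_j\theta^j\alpha^j\,\Big|\,\gamma^0\Big).\tag{19}$$

Indeed, expand the right side in the same order. Each term has less conditioning than before, and by concavity it retains at least the fraction $\theta^j_{mt}$ of the original increment. In particular, $\sum_jq^j_{mt}\le D$ by Lemma 1(b).

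### 2) Interference

A *link* is a triple $(j,m,t)$ with $\alpha^j_{mt}>0$. It connects user $m$ to server $k_j$ with power $S/\gamma^j_{mt}$. Since $\gamma^j_{mt}=\beta^{k_j}_{mt}$, its received power is $2^{i_{k_j}(t)}\ge1$.

The power of this link at any server $k$, divided by $2^{i_k(t)}$, is $\beta^k_{mt}/\gamma^j_{mt}$. Call the minimum of this ratio and one its *weight* at $k$. Put
$$Q_k(t)=\sum_{j,m}q^j_{mt}\min\{1,\beta^k_{mt}/\gamma^j_{mt}\}.$$
By (17), (19) and concavity,
$$\sum_{t\in A}Q_k(t)\le2D\,F(\beta^k_A\mid\gamma^0)\le2D(2b+2L|A|).$$
For the last inequality, first raise $\gamma^0$ to $\max\{\gamma^0,\beta^k\}$ and then use (5).

Put $\Lambda=128D^2L$. Call $t$ *crowded* for $k$ if $Q_k(t)>\Lambda/4$. The preceding bound allows at most $32Db/\Lambda$ crowded slots. By (18), the slots crowded for $k_j$ contribute at most $b/2$ to $\sum_{m,t}q^j_{mt}$. The uncrowded links therefore have total $q$ at least $G/2$.

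### 3) The schedule

Choose $t$ uniformly, and mark each link of that slot independently with probability $q^j_{mt}/\Lambda$. A marked link transmits if both of the following hold:

- no other link of the same user is marked;
- the other marked links have total weight less than one at its server.

Links to the same server have weight one there, so the transmitting links form a matching. Each has signal-to-interference-plus-noise ratio at least $1/2$.

By Markov's inequality, a marked uncrowded link transmits with probability at least $1-1/4-D/\Lambda\ge1/2$. The mean sum rate is therefore at least $J(1/2)G/(4\Lambda n)$. Since $\Lambda=512D^{26}$, this is the required rate.

Finally, $q^j_{mt}\le3D\alpha^j_{mt}\mathbb E|X_m(t)|^2$ by Lemma 1(b). By (17), each user's mean power is at most $6D^2S/\Lambda\le1$. ∎

## Appendix F: Proof for Theorem 1

### 1) Sum rates

Take a reliable code and a set $\mathcal M$ of users. Silence the other users. The code remains decodable, because the servers can simulate their signals.

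Replace every symbol outside $\mathbb D$ by zero, and call the resulting output $\bar Y_k$. Let $p_t$ be the probability that a replacement occurs in slot $t$. Its average $p$ is at most $Me^{-10\ell}\le e^{-9\ell}$.

Realize $Y_k(t)$ as $\bar Y_k(t)$ in unchanged slots, and with fresh noise in the others. Revealing the changed slots and their outputs adds information at most
$$\sum_t\big[h(p_t)+p_t\ln(1+P_t/p_t)\big]\le n\big[h(p)+p\ln(1+M\rho/p)\big]\le ne^{-8\ell},$$
where $P_t$ is the mean received signal power.

Apply Theorem 3 to the modified inputs. Since the messages of each user are independent,
$$\sum_{k,m}I(W_{km};H_k,Y_k)\le\sum_{k,m}I(W_{km};U_m(\beta^*))+2ne^{-7\ell}\le F(\beta^*)+2ne^{-7\ell}.$$
Fano's inequality and Lemma 4 now show that every $R\in\mathcal C$ satisfies

$$\sum_{m\in\mathcal M}R_m\le CD^{27}\max_{R'\in\mathcal R}\sum_{m\in\mathcal M}R'_m+e^{-6\ell}.\tag{20}$$

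### 2) Weighted rates

Fix weights $w\ge0$, and put $\Omega=\max_{R'\in\mathcal R}w\cdot R'$ and $\bar g_m=\max_kg_{km}$. Given the other users' inputs, every server's channel from user $m$ is a degraded version of the strongest one. Hence $R_m\le\ln(1+\bar g_m)\le\bar g_m$.

Equal time division gives all users the rates $J(M\bar g_m)/M\ge c\min\{\bar g_m,1/M\}$ simultaneously. The users with $R_m\le1/M$ therefore contribute at most $C\Omega$ to $w\cdot R$.

The remaining users have $1/M<R_m\le\rho$. Let $w^*$ be their largest weight. Those with weights below $w^*/(M^2\rho)$ together contribute no more than a user of weight $w^*$. Divide the rest into $O(\ell)$ nonempty classes, with weights within a factor two in each class.

For each class, the last term of (20) is less than half the left side. Each class therefore contributes at most $CD^{27}\Omega$, and
$$w\cdot R\le C\ell D^{27}\Omega=C\ell^{55}\Omega.$$
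Since $\mathcal R$ is closed, convex and downward closed, the separation theorem gives $R\in C\ell^{55}\mathcal R$. ∎

## Appendix G: Proofs for Theorem 2 and Proposition 1

Both constructions use structured repetition, an idea of Naderializadeh and Avestimehr [19]. All gains are $0$ or $\rho$, and a server *hears* the users with gain $\rho$. A set of user–server pairs is an *induced matching* if each of its servers hears exactly its own user among the users in the set.

### 1) A bound for OMA

Suppose that the allowed pairs contain no induced matching larger than $\nu$. Then

$$\text{the OMA sum rate is at most }\nu\ln(1+\rho M).\tag{21}$$

To prove this, fix a mode and take independent unit exponentials $E_0,\dots,E_M$. Put $P_0=1/E_0$ and $P_m=\rho p_m/E_m$. For a matched pair $(m,k)$ with nonzero gain, let $P_m^-$ be the maximum of $P_0$ and of the other $P_{m'}$ heard by $k$.

If $x$ is the argument of $J$ in (2), then $\mathbb P(P_m/P_m^->y)=x/(x+y)$. Consequently,
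$$J(x)\le\ln(1+x)=\mathbb E\ln^+(P_m/P_m^-).$$
For each $y$, the pairs with $P_m^-<y\le P_m$ form an induced matching. Integrating with respect to $dy/y$ bounds the sum rate by
$$\nu\,\mathbb E\ln^+\big(\max_{m\ge1}P_m/P_0\big)=\nu\ln\Big(1+\rho\sum_mp_m\Big).$$
Averaging over modes and using concavity proves (21).

### 2) Proposition 1

Let $M=d^2$, and index the users and their prescribed servers by $(a,b)\in\{1,\dots,d\}^2$. Server $(a,b)$ hears $(a,b')$ for $b'\ge b$. It also hears $(a',b')$ for $a'\ne a$ and $b'\le b$. Among any two prescribed pairs, one server hears the other's user. Thus $\nu=1$.

Divide time into $d$ row blocks and $d$ column blocks. User $(a,b)$ sends the same codeword in row block $a$ and in column block $b$. Server $(a,b)$ decodes each user $(a,b')$ with $b'>b$ from column block $b'$, where it hears no one else. It cancels these users in row block $a$ and decodes its own.

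The users have equal rates with sum $dJ(\rho)/2$. Taking $\rho=M$ in (21) proves the proposition. ∎

### 3) The network for Theorem 2

For every $d\ge3$, there is a $d$-regular graph of girth at least $20d$ with at most $d^{Cd}$ vertices [20]. Take its bipartite double cover and color the edges properly with $1,\dots,d$. The users are the edges, so $d\ge c\ln M/\ln\ln M$.

Create one server for each edge $e$ and each endpoint $z$ of $e$. Call $e$ its *root edge*. Its tree $\mathcal T$ consists of $z$ and of the vertices reachable from $z$ along increasing colors, all greater than the color of $e$. Each vertex of $\mathcal T$ has an *entering edge*, which is $e$ for $z$. At each such vertex, the server does not hear the edges of lower color than the entering edge. It hears every other edge of the graph.

Use one time block per vertex. Each user sends the same codeword in the blocks of its two endpoints. At a vertex of $\mathcal T$, the server hears only the entering edge and the edges to its children. SIC from the leaves therefore decodes the root edge. The users have equal rates with sum $dJ(\rho)/2$. By (21) with $\rho=M$, it suffices to show that $\nu\le4$.

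### 4) No induced matching of size five

Suppose that five servers have trees $\mathcal T_a$ and matched users $e_a$. Each $\mathcal T_a$ has diameter at most $2d$ and contains exactly one endpoint of every $e_b$ with $b\ne a$. By the girth bound, the whole configuration lies in a ball that is a tree.

Any two of the $\mathcal T_a$ both touch two distinct matched edges, so they intersect. Pairwise intersecting subtrees of a tree have a common vertex. Say that an edge lies *behind* an edge $f$ at $z$ if deleting $f$ separates both its endpoints from $z$.

*Claim.* Suppose that at least three of the trees contain $z$. Number them by nondecreasing color of their entering edges at $z$. Then $e_2$ lies behind the entering edge of every server $b\ge3$.

Indeed, server 2 hears $e_2$ and server 1 does not, so $e_2$ is not incident with $z$. Server $b$ fails to hear $e_2$ at some vertex of $\mathcal T_b$. If $e_2$ were not behind the entering edge, this vertex would be a descendant of $z$ in $\mathcal T_b$. It would then lie in $\mathcal T_2$ with the same entering edge, and server 2 would not hear $e_2$. This proves the claim.

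If two servers $a$ and $b$ enter a vertex by the same edge, that edge is the root edge of neither. For if it were the root edge of $a$, every edge unheard by $a$ would be unheard by $b$, including $e_b$. We may therefore move the common vertex $z$ backward until the five entering edges are not all equal.

By the claim, servers 3, 4 and 5 share an entering edge $f$ at $z$. Server 1 enters by a lower color. Let $z'$ be the other endpoint of $f$, and apply the claim to servers 3, 4 and 5 at $z'$. One of $e_3,e_4,e_5$ lies behind an edge $f'$ at $z'$ whose color is lower than that of $f$.

The tree $\mathcal T_1$ enters $z'$ through $f$, so it does not cross $f'$. Server 1 therefore hears that user, a contradiction. ∎
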